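\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd,enumitem,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,linktocpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\dgCat}{\mathrm{dgCat}}
\newcommand{\sCat}{\mathrm{dgCat}_s}
\newcommand{\Ho}{\mathrm{Ho}}
\DeclareMathOperator{\colim}{colim}
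\DeclareMathOperator{\hocolim}{hocolim}

\title{An explicit contraction of the cylinder of a semifree dg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karabas and Lee constructed an explicit cylinder functor on semifree dg categories, and obtained from it a formula for homotopy pushouts and a cofibration category structure. We give short proofs of these three theorems over any commutative ring. The cylinder corepresents dg functors into a category of paths, and it is contracted onto one of its ends by a dg functor that we write down on generators. These two facts give the cylinder theorem directly. The other two theorems then follow by lifting arguments and general homotopical algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Differential graded (dg) categories are often glued from simpler pieces, as are the wrapped Fukaya categories of Weinstein manifolds. The gluing is a homotopy pushout, and computing it requires a cylinder. Tabuada's model structures \cite{tab-model,tab-morita} guarantee that cylinders exist, but the ones produced by the small object argument are too large for calculations.

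Karabas and Lee \cite{KL1,KL2} solved this problem for semifree dg categories. Their cylinder $\Cyl(\cC)$ is obtained from $\cC\amalg\cC$ by adjoining five generators $t_A,t'_A,\hat t_A,\check t_A,\bar t_A$ for each object $A$, and one generator $t_f$ for each generating morphism $f$. In \cite{KL2}, they make this construction functorial and build a homotopy theory on it.

The purpose of this paper is to give a {\em simpler proof} of their main theorem, Theorem \ref{thm:A} below, and of the two theorems that accompany it. The statements and the formulas for the cylinder are those of \cite[Theorems 1--3]{KL2}. No result of \cite{KL1} or \cite{KL2} is used in the proofs.

We fix a commutative ring $k$. We write $\dgCat$ for the category of small $k$-linear dg categories, and $\sCat$ for the full subcategory of semifree ones. Weak equivalences may be quasi-equivalences, pretriangulated equivalences, or Morita equivalences.

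\begin{thm-intro}\label{thm:A}
Definitions \ref{dfn:cyl} and \ref{dfn:cyl-mor} give a functor $\Cyl\colon\sCat\to\sCat$ and natural transformations $i_1,i_2\colon 1\Rightarrow\Cyl$ and $p\colon\Cyl\Rightarrow 1$. They form a cylinder functor: for every $\cC\in\sCat$,
\begin{itemize}
\item the composite $p\circ(i_1\amalg i_2)$ is the codiagonal of $\cC$,
\item $i_1\amalg i_2\colon\cC\amalg\cC\to\Cyl(\cC)$ is a semifree extension, hence a cofibration,
\item $p\colon\Cyl(\cC)\to\cC$ is both a weak equivalence and a fibration.
\end{itemize}
\end{thm-intro}

The difficult point is that $p$ is a quasi-equivalence. For this, \cite{KL2} quotes \cite{KL1}, where the cylinder is treated as a dg localization. We instead exhibit a homotopy from $i_1p$ to the identity. Its homotopy term vanishes on all generators except
\[
i_2(f)\mapsto t_f,\qquad t'_A\mapsto-\hat t_A,\qquad \check t_A\mapsto\bar t_A,
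\]
and verifying it takes six one-line identities (Theorem \ref{thm:contraction}). No localization theory, filtration, or change of generators is involved. Functoriality comes from a universal property: dg functors $\Cyl(\cC)\to\cD$ are the same as dg functors from $\cC$ to a path category $P(\cD)$ (Proposition \ref{prp:universal}).

The cylinder yields a formula for homotopy pushouts:

\begin{thm-intro}\label{thm:B}
Let $J=(\bullet\leftarrow\bullet\rightarrow\bullet)$. The functor $\hocolim\colon\Ho(\dgCat^J)\to\Ho(\dgCat)$ can be chosen so that, on diagrams of semifree dg categories and on morphisms between them, it is given by the explicit functor $Z$ of Definition \ref{dfn:Z}.
\end{thm-intro}

It also yields a homotopy theory that does not depend on the model structures:

\begin{thm-intro}\label{thm:C}
Take the semifree extensions as the cofibrations of $\sCat$.
\begin{enumerate}
\item With the cylinder $\Cyl$, the category $\sCat$ is an $I$-category.
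\item With the quasi-equivalences as weak equivalences, $\sCat$ is a cofibration category in which all objects are fibrant and cofibrant. In particular, it is a category of cofibrant objects.
\end{enumerate}
\end{thm-intro}

The proof of Theorem \ref{thm:C} in \cite{KL2} constructs homotopy extensions by induction, lists the generators of $\Cyl(\Cyl(\cC))$ in order to define an interchange map, and proves a Whitehead theorem by two further inductions. Here all of these are instances of one standard lifting lemma (Lemma \ref{lem:lift}). Like \cite{KL2}, we use general facts about homotopy pushouts and $I$-categories, which are stated as Proposition \ref{prp:hopushout} and Theorem \ref{thm:baues}. The versions for dg algebras and for dg categories of strictly finite type have the same proofs (Remarks \ref{rmk:finite} and \ref{rmk:algebras}). We do not revisit the variants for localized dg categories or the symplectic example in \cite{KL2}.

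Several ingredients are due to others. The cylinder of a free dg algebra goes back to Baues and Lemaire \cite{BL}. Yeung \cite{yeung} gave a version for dg categories in which the connecting arrows are strictly invertible. Chuang and Lazarev \cite{CL} gave one with a fixed set of objects, and proved its acyclicity by a spectral sequence. The five generators attached to an object form Kontsevich's dg category \cite[3.7.1]{drinfeld}. Our $P(\cD)$ is Tabuada's path object \cite{tab-path}, built from Drinfeld's category of morphisms \cite[2.9]{drinfeld}, except that we keep the witnesses of invertibility as part of each object. For dg algebras, describing homotopies by triangular matrices is classical; see \cite{yekutieli} for a recent account. Adjoint cylinders and path objects, and contractions by ``connections'', are standard in abstract homotopy theory \cite{KP,williamson}, and our proof of the Whitehead theorem uses Brown's mapping path construction \cite{brown}. What we add is the explicit contraction of $\Cyl(\cC)$, and the use of $P(\cD)$ to replace the calculations of \cite{KL2}.

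\section{Preliminaries on semifree dg categories}

Differentials have degree $1$, morphisms are composed from right to left, and $d(ba)=(db)a+(-1)^{|b|}b\,da$. A {\em graded functor} is a $k$-linear, degree-preserving functor that need not commute with $d$. A dg functor $F$ is a {\em quasi-equivalence} if $H^*(F)$ is fully faithful and $H^0(F)$ is essentially surjective.

\begin{dfn}
A dg functor $\cA\to\cB$ is a {\em semifree extension} by a set $R$ of objects and a well-ordered set $S$ of homogeneous morphisms if
\begin{itemize}
\item it exhibits $\cB$, as a graded category, as the result of freely adjoining $R$ and $S$ to $\cA$, and
\item for each $f\in S$, the morphism $df$ is generated by $\cA$, identities, and the predecessors of $f$.
\end{itemize}
If $\cA=\emptyset$, we call $\cB$ {\em semifree} and $S$ its set of {\em generating morphisms}.
\end{dfn}

A graded functor on $\cB$ is thus specified by its restriction to $\cA$ and by arbitrary values, of the correct types, on $R$ and $S$. By the Leibniz rule, it is a dg functor exactly when it commutes with $d$ on $\cA$ and on $S$. It follows that the pushout of $\cA\to\cB$ along a dg functor $\cA\to\cC$ is the semifree extension of $\cC$ by $R$ and $S$, with the transported differentials. Composites of semifree extensions are semifree extensions, so this pushout is semifree when $\cC$ is.

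We call a dg functor a {\em trivial fibration} if it is surjective on objects and is a surjective quasi-isomorphism on every morphism complex. Trivial fibrations are quasi-equivalences, and they are closed under composition.

\begin{lem}\label{lem:lift}
If $F$ is a semifree extension and $q$ is a trivial fibration, then every commutative square
\[
\begin{tikzcd}
\cA\ar[r]\ar[d,"F"'] & \cX\ar[d,"q"]\\
\cB\ar[r,"G"']\ar[ru,dashed,"L"] & \cY
\end{tikzcd}
\]
has a lift $L$ making both triangles commute.
\end{lem}

\begin{proof}
Lift the new objects arbitrarily. Suppose that $L$ is defined on the predecessors of $f\in S$, and choose $x$ with $q(x)=G(f)$. Then $L(df)-dx$ is a cocycle in the acyclic complex $\ker q$, so it equals $dy$ for some $y\in\ker q$. Put $L(f):=x+y$.
\end{proof}

The words ``cofibration'' and ``fibration'' in Theorem \ref{thm:A} refer to the following model structures.

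\begin{thm}[\cite{tab-model,tab-morita}]\label{thm:tabuada}
There are three model structures on $\dgCat$ whose weak equivalences are, respectively, the quasi-equivalences, the pretriangulated equivalences, and the Morita equivalences. In each of them, the cofibrations are the retracts of semifree extensions.
\end{thm}

By Lemma \ref{lem:lift}, a trivial fibration has the right lifting property with respect to these cofibrations. It is therefore a weak equivalence and a fibration in all three structures.

\section{Homotopies using the path category}

This section recalls the path category, with signs chosen to match the cylinder of \cite{KL1,KL2}.

\begin{dfn}\label{dfn:path}
Let $\cD$ be a dg category. A {\em path} $\bu\colon X_1\rightsquigarrow X_2$ in $\cD$ is a quintuple $(u,u',\hat u,\check u,\bar u)$ of morphisms
\[
u\colon X_1\to X_2,\quad u'\colon X_2\to X_1,\quad \hat u\colon X_1\to X_1,\quad \check u\colon X_2\to X_2,\quad \bar u\colon X_1\to X_2
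\]
of degrees $0,0,-1,-1,-2$, such that
\begin{equation}\label{eq:path}
du=du'=0,\qquad d\hat u=1-u'u,\qquad d\check u=1-uu',\qquad d\bar u=u\hat u-\check u u.
\end{equation}

The {\em path category} $P(\cD)$ has the paths as its objects. A morphism of degree $n$ from $\bu\colon X_1\rightsquigarrow X_2$ to $\bv\colon Y_1\rightsquigarrow Y_2$ is a triple $(a_1,a_2,h)$ with $a_r\in\hom^n(X_r,Y_r)$ and $h\in\hom^{n-1}(X_1,Y_2)$. The identities are $(1,1,0)$, and
\begin{align}
(b_1,b_2,g)(a_1,a_2,h)&:=\bigl(b_1a_1,\ b_2a_2,\ b_2h+(-1)^n g a_1\bigr),\label{eq:comp}\\
d(a_1,a_2,h)&:=\bigl(da_1,\ da_2,\ dh-(-1)^n(a_2u-va_1)\bigr).\label{eq:diff}
\end{align}
\end{dfn}

Let us check that $P(\cD)$ is a dg category. The rule \eqref{eq:comp} is multiplication of the matrices $\left(\begin{smallmatrix}(-1)^na_1&0\\ h&a_2\end{smallmatrix}\right)$, so it is associative and unital. The componentwise differential $d_0$ satisfies the Leibniz rule, since for $m=|b_2|$ we have
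\[
d\bigl(b_2h+(-1)^nga_1\bigr)=\bigl((db_2)h+(-1)^n(dg)a_1\bigr)+(-1)^m\bigl(b_2\,dh+(-1)^{n+1}g\,da_1\bigr).
\]
The map \eqref{eq:diff} is $d_0$ plus the graded commutator with the degree one endomorphisms $(0,0,u)$. These are $d_0$-closed and have square zero. Hence $d$ satisfies the Leibniz rule, and
\begin{equation}\label{eq:square}
d^2(a_1,a_2,h)=(d^2a_1,\ d^2a_2,\ d^2h).
\end{equation}
Note that \eqref{eq:square} was derived without assuming $d^2=0$ in $\cD$.

A dg functor $G$ induces a dg functor $P(G)$ by acting on each component. There are natural dg functors $e_1,e_2\colon P(\cD)\to\cD$ and $c\colon\cD\to P(\cD)$, given by
\[
e_r(\bu)=X_r,\qquad e_r(a_1,a_2,h)=a_r,\qquad c(X)=(1_X,1_X,0,0,0),\qquad c(a)=(a,a,0).
\]
They satisfy $e_rc=1$.

\begin{lem}\label{lem:natural}
For any dg functor $\Psi\colon\cC\to P(\cD)$, the functors $H^*(e_1\Psi)$ and $H^*(e_2\Psi)$ are naturally isomorphic.
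\end{lem}

\begin{proof}
The first component $u$ of each path $\Psi(X)$ is invertible in $H^0(\cD)$ by \eqref{eq:path}. If $a$ is closed, then so is $\Psi(a)=(a_1,a_2,h)$. By \eqref{eq:diff}, $a_2u-va_1=\pm dh$, which is naturality.
\end{proof}

\section{Cylinder functor for semifree dg categories}

In this section we prove Theorem \ref{thm:A}. For an object $A$ and a morphism $a$ of $\cC$, we write $A^r$ and $a^r$ for their images under the inclusions $i_r\colon\cC\to\cC\amalg\cC$, where $r=1,2$.

\begin{dfn}[\cite{KL1,KL2}]\label{dfn:cyl}
For a semifree dg category $\cC$, let $\Cyl(\cC)$ be obtained from $\cC\amalg\cC$ by freely adjoining
\begin{itemize}
\item a path $\bt_A=(t_A,t'_A,\hat t_A,\check t_A,\bar t_A)\colon A^1\rightsquigarrow A^2$ for each object $A$, that is, five generators with the differentials \eqref{eq:path};
\item a generator $t_f\colon A^1\to B^2$ of degree $|f|-1$ for each generating morphism $f\colon A\to B$, with
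\begin{equation}\label{eq:dtf}
dt_f=(-1)^{|f|}(f^2t_A-t_Bf^1)+t_{df}.
\end{equation}
\end{itemize}
Here $t_a$ is defined for every morphism $a$ of $\cC$ by linearity, by $t_{1_A}=0$, and by
\begin{equation}\label{eq:ta}
t_{f_m\cdots f_1}=\sum_{j=1}^m(-1)^{|f_{j-1}|+\dots+|f_1|}\,f_m^2\cdots f_{j+1}^2\,t_{f_j}\,f_{j-1}^1\cdots f_1^1
\end{equation}
for generating morphisms $f_1,\dots,f_m$.
\end{dfn}

These formulas have a simple meaning. Consider the graded functor
\[
\eta\colon\cC\to P(\Cyl(\cC)),\qquad \eta(A):=\bt_A,\qquad \eta(f):=(f^1,f^2,t_f).
\]
By \eqref{eq:comp}, formula \eqref{eq:ta} says that $\eta(a)=(a^1,a^2,t_a)$ for every morphism $a$. By \eqref{eq:diff}, formula \eqref{eq:dtf} says that $d\eta(f)=\eta(df)$. Thus $\eta$ commutes with $d$.

In particular $d^2\eta(f)=\eta(d^2f)=0$, so $d^2t_f=0$ by \eqref{eq:square}. Also $d^2\bar t=t(1-t't)-(1-tt')t=0$, and $d^2$ clearly vanishes on the other generators. Hence $\Cyl(\cC)$ is a dg category. It is a semifree extension of $\cC\amalg\cC$: list the components of the paths first, and then the $t_f$ in the order of the $f$.

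\begin{prp}\label{prp:universal}
For every dg category $\cD$, the assignment $\Phi\mapsto\Phi^\sharp:=P(\Phi)\eta$ is a bijection from dg functors $\Cyl(\cC)\to\cD$ to dg functors $\cC\to P(\cD)$. It satisfies $e_r\Phi^\sharp=\Phi i_r$.
\end{prp}

\begin{proof}
Given a dg functor $\Psi\colon\cC\to P(\cD)$, there is exactly one graded functor $\Phi$ with
\[
\Phi(\bt_A)=\Psi(A),\qquad \bigl(\Phi(f^1),\Phi(f^2),\Phi(t_f)\bigr)=\Psi(f)
\]
for all objects $A$ and generating morphisms $f$. Applying $\Phi$ componentwise respects \eqref{eq:comp}, so $\Psi(a)=(\Phi(a^1),\Phi(a^2),\Phi(t_a))$ for every $a$. Since $\Psi(A)$ is a path, $\Phi$ commutes with $d$ on the components of $\bt_A$. The three components of the equation $d\Psi(f)=\Psi(df)$ say that it commutes with $d$ on $f^1$, $f^2$, and $t_f$. So $\Phi$ is the unique dg functor with $\Phi^\sharp=\Psi$. The last assertion holds because $e_r\eta=i_r$.
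\end{proof}

In particular, $\Cyl(\cC)$ is independent of the choice of generating morphisms, up to canonical isomorphism.

\begin{dfn}\label{dfn:cyl-mor}
Define $p\colon\Cyl(\cC)\to\cC$ by $p^\sharp:=c$. For $F\colon\cC\to\cD$ in $\sCat$, define $\Cyl(F)\colon\Cyl(\cC)\to\Cyl(\cD)$ by $\Cyl(F)^\sharp:=\eta F$. Explicitly,
\begin{align*}
p&\colon\quad a^r\mapsto a,\qquad t_A,t'_A\mapsto 1_A,\qquad \hat t_A,\check t_A,\bar t_A,t_a\mapsto0,\\
\Cyl(F)&\colon\quad a^r\mapsto F(a)^r,\qquad \bt_A\mapsto\bt_{F(A)},\qquad t_a\mapsto t_{F(a)},
\end{align*}
for all objects $A$ and all morphisms $a$ of $\cC$.
\end{dfn}

These are the formulas of \cite{KL2}. We now come to the main step, the contraction of the cylinder onto its first end.

\begin{thm}\label{thm:contraction}
There is a dg functor $K\colon\Cyl(\cC)\to P(\Cyl(\cC))$ with $e_1K=i_1p$ and $e_2K=1$.
\end{thm}

\begin{proof}
We omit the subscript $A$ from the components of $\bt_A$ when it is clear. Define a graded functor $K$ by $K(A^1):=c(A^1)$, $K(A^2):=\bt_A$, and
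\begin{gather*}
K(f^1):=(f^1,f^1,0),\qquad K(f^2):=(f^1,f^2,t_f),\qquad K(t_f):=(0,t_f,0),\\
K(t):=(1,t,0),\qquad K(t'):=(1,t',-\hat t),\\
K(\hat t):=(0,\hat t,0),\qquad K(\check t):=(0,\check t,\bar t),\qquad K(\bar t):=(0,\bar t,0).
\end{gather*}
The first two components show that $e_1K=i_1p$ and $e_2K=1$. We have $Ki_1=ci_1$ and $Ki_2=\eta$, so $K$ commutes with $d$ on $\cC\amalg\cC$. Moreover, \eqref{eq:comp} gives
\[
K(b^2t_fa^1)=(b^1,b^2,t_b)(0,t_f,0)(a^1,a^1,0)=(0,b^2t_fa^1,0).
\]
By \eqref{eq:ta}, it follows that $K(t_a)=(0,t_a,0)$ for every morphism $a$ of $\cC$.

For the remaining generators $x$, we compute $dK(x)$ by \eqref{eq:diff} and $K(dx)$ by \eqref{eq:comp}. In the last row, $f\colon A\to B$ has degree $n$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
x & dK(x) & K(dx)\\ \hline
t & (0,\,0,\,-(t-t)) & 0\\
t' & (0,\,0,\,-d\hat t-(t't-1)) & 0\\
\hat t & (0,\,d\hat t,\,\hat t) & (1,1,0)-(1,\,t't,\,-\hat t)\\
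\check t & (0,\,d\check t,\,d\bar t+\check tt) & (1,1,0)-(1,\,tt',\,-t\hat t)\\
\bar t & (0,\,d\bar t,\,-\bar t) & (0,\,t\hat t,\,0)-(0,\,\check tt,\,\bar t)\\
t_f & (0,\,dt_f,\,(-1)^nt_f) & (-1)^n\bigl[(f^1,f^2t_A,t_f)-(f^1,t_Bf^1,0)\bigr]+(0,t_{df},0)
\end{array}
\]
The two entries of each row agree by \eqref{eq:path} and \eqref{eq:dtf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The formulas of Definition \ref{dfn:cyl-mor} hold for all morphisms $a$. They show that $\Cyl$ preserves identities and composition, that $i_1,i_2,p$ are natural, and that $pi_1=pi_2=1$. We saw above that $i_1\amalg i_2$ is a semifree extension.

By Theorem \ref{thm:contraction} and Lemma \ref{lem:natural}, $H^*(i_1p)$ is naturally isomorphic to the identity. Since also $pi_1=1$, the functor $H^*(p)$ is an equivalence. Finally, $p$ is surjective on objects and on every morphism complex, because $a\colon A\to B$ is the image of each of
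\[
a^1\colon A^1\to B^1,\quad t_Ba^1\colon A^1\to B^2,\quad a^1t'_A\colon A^2\to B^1,\quad a^2\colon A^2\to B^2.
\]
Hence $p$ is a trivial fibration.
\end{proof}

\begin{rmk}
For $\cC=k$, the cylinder is Kontsevich's dg category. The first five rows of the table therefore reprove that it is quasi-equivalent to $k$; compare \cite[3.7]{drinfeld}.
\end{rmk}

\section{Homotopy colimit functor for semifree diagrams}

In this section we prove Theorem \ref{thm:B}, for any of the model structures of Theorem \ref{thm:tabuada}. Recall that $\hocolim$ is the total left derived functor of $\colim$, where diagrams carry the objectwise weak equivalences. We use the following standard fact; see \cite[proof of Lemma 5.2.6]{hovey} or \cite[Proposition A.2.4.4]{lurie}.

\begin{prp}\label{prp:hopushout}
Let $\cM$ be a model category and $X\in\cM^J$. If the three objects of $X$ are cofibrant and one of its arrows is a cofibration, then the natural map $\hocolim X\to\colim X$ is an isomorphism in $\Ho(\cM)$.
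\end{prp}

\begin{dfn}[\cite{KL1,KL2}]\label{dfn:Z}
The functor $Z\colon\sCat^J\to\sCat$ sends $X=(\cA\xleftarrow{\alpha}\cC\xrightarrow{\beta}\cB)$ to
\[
Z(X):=\colim\bigl(\cA\amalg\cB\xleftarrow{\alpha\amalg\beta}\cC\amalg\cC\xrightarrow{i_1\amalg i_2}\Cyl(\cC)\bigr).
\]
Explicitly:
\begin{enumerate}
\item $Z(X)$ is the semifree extension of $\cA\amalg\cB$ by a path $\bt_A\colon\alpha(A)\rightsquigarrow\beta(A)$ for each object $A$ of $\cC$, and a generator $t_f$ for each generating morphism $f$ of $\cC$. Formulas \eqref{eq:dtf} and \eqref{eq:ta} hold with $\alpha(f),\beta(f)$ in place of $f^1,f^2$.
\item For a morphism of diagrams $F=(F_\cA,F_\cC,F_\cB)$, the dg functor $Z(F)$ extends $F_\cA\amalg F_\cB$ by $\bt_A\mapsto\bt_{F_\cC(A)}$ and $t_f\mapsto t_{F_\cC(f)}$.
\end{enumerate}
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $M_\alpha$ be the pushout of $\cA\xleftarrow{\alpha}\cC\xrightarrow{i_1}\Cyl(\cC)$. It is a semifree extension of $\cA\amalg\cC$, so the dg functor $j\colon\cC\to M_\alpha$ induced by $i_2$ is a cofibration. The pair $(1_\cA,\alpha p)$ defines $q\colon M_\alpha\to\cA$ with $qj=\alpha$. By Theorem \ref{thm:A}, $i_1$ is an acyclic cofibration, and hence so is its pushout $\cA\to M_\alpha$. Since $q$ is a left inverse of this pushout, it is a weak equivalence.

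Thus $QX:=(M_\alpha\xleftarrow{j}\cC\xrightarrow{\beta}\cB)$ maps to $X$ by an objectwise weak equivalence that is natural in $X$. Proposition \ref{prp:hopushout} now gives isomorphisms
\[
\hocolim X\xleftarrow{\ \sim\ }\hocolim QX\xrightarrow{\ \sim\ }\colim QX\cong Z(X),
\]
natural in $X\in\sCat^J$. Conjugating $\hocolim$ by these isomorphisms on semifree diagrams gives the required choice.
\end{proof}

\section{I-category and cofibration category structures}

In this section we prove Theorem \ref{thm:C}. The model structures of Theorem \ref{thm:tabuada} play no part. We first recall the notions involved from \cite[I.3]{baues}.

\begin{dfn}
An {\em $I$-category} is a category with an initial object $\emptyset$, a class of morphisms called cofibrations, and an endofunctor $I$, subject to the following axioms.
\begin{enumerate}[label=(I\arabic*)]
\item {\em Cylinder.} There are natural transformations $i_1,i_2\colon1\Rightarrow I$ and $p\colon I\Rightarrow1$ with $pi_r=1$.
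\item {\em Pushout.} Pushouts of cofibrations along arbitrary morphisms exist and are cofibrations. The functor $I$ preserves these pushouts, and $I\emptyset=\emptyset$.
\item {\em Cofibration.} Isomorphisms, the morphisms $\emptyset\to\cA$, and composites of cofibrations are cofibrations. Given a cofibration $F\colon\cA\to\cB$, an index $r\in\{1,2\}$, and morphisms $G\colon\cB\to\cD$ and $H\colon I\cA\to\cD$ with $Hi_r=GF$, there is $E\colon I\cB\to\cD$ with $Ei_r=G$ and $E\,I(F)=H$.
\item {\em Relative cylinder.} For a cofibration $\cA\to\cB$, the induced morphism $\cB\cup_\cA I\cA\cup_\cA\cB\to I\cB$ is a cofibration.
\item {\em Interchange.} For each $\cA$, there is $T\colon II\cA\to II\cA$ with $Ti_r=I(i_r)$ and $T\,I(i_r)=i_r$ for $r=1,2$.
\end{enumerate}
We write $F_1\approx F_2$ if there is a morphism $H$ with $Hi_r=F_r$ for $r=1,2$. A morphism $F$ is a {\em homotopy equivalence} if $GF\approx1$ and $FG\approx1$ for some $G$.
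\end{dfn}

\begin{thm}[{\cite[Theorem I.3.3]{baues}}]\label{thm:baues}
An $I$-category is a cofibration category with the same cofibrations and with the homotopy equivalences as weak equivalences. All of its objects are fibrant and cofibrant.
\end{thm}

Besides $p$, we need the following trivial fibrations. For a dg functor $F\colon\cA\to\cB$, let $N_F$ be the fiber product of $\cA\xrightarrow{F}\cB\xleftarrow{e_1}P(\cB)$, and let $\pi\colon N_F\to\cB$ be induced by $e_2$.

\begin{lem}\label{lem:mapping-path}
If $F$ is a quasi-equivalence, then $\pi\colon N_F\to\cB$ is a trivial fibration. Moreover, $e_1,e_2\colon P(\cB)\to\cB$ are trivial fibrations for every dg category $\cB$.
\end{lem}

\begin{proof}
Let $Y\in\cB$. Since $H^0(F)$ is essentially surjective, there are $X\in\cA$ and morphisms $u\colon F(X)\to Y$, $u'$, $\hat u$, $\check u$ satisfying all the equations \eqref{eq:path} except the last. The morphism $z:=u\hat u-\check uu$ is closed, and
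\[
d(\check uz)=z-uu'z=u(\hat u-u'z)-\check uu.
\]
Hence $(u,u',\hat u-u'z,\check u,\check uz)$ is a path $F(X)\rightsquigarrow Y$, and $\pi$ is surjective on objects.

A morphism from $(X,\bu\colon F(X)\rightsquigarrow Y)$ to $(X',\bv\colon F(X')\rightsquigarrow Y')$ is a triple $(a,b,h)$ such that $(F(a),b,h)$ is a morphism $\bu\to\bv$. The map $\pi(a,b,h)=b$ is surjective. On its kernel,
\[
d(a,0,h)=\bigl(da,\ 0,\ dh+(-1)^{|a|}vF(a)\bigr).
\]
Up to a shift and signs, the kernel is thus the cone of the quasi-isomorphism
\[
\hom^*(X,X')\to\hom^*(F(X),Y'),\qquad a\mapsto vF(a),
\]
so it is acyclic. This proves the first claim.

Taking $F=1$ gives the claim for $e_2$. The dg functor $e_1$ is surjective on objects and on morphism complexes. Its kernel consists of the triples $(0,b,h)$, and is in the same way the cone of the quasi-isomorphism $b\mapsto bu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
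Write $I=\Cyl$.

{\em Cylinder.} This is part of Theorem \ref{thm:A}.

{\em Pushout.} Pushouts of semifree extensions were described in Section 2. The bijection $\dgCat(I\cC,\cD)\cong\dgCat(\cC,P(\cD))$ of Proposition \ref{prp:universal} is natural, because $(\Phi\,I(F))^\sharp=\Phi^\sharp F$. Hence $I$ preserves these pushouts and the initial object.

{\em Cofibration.} Only the extension property needs proof. We have $e_rH^\sharp=GF$, and $e_r$ is a trivial fibration by Lemma \ref{lem:mapping-path}. By Lemma \ref{lem:lift}, there is $E^\sharp\colon\cB\to P(\cD)$ with $e_rE^\sharp=G$ and $E^\sharp F=H^\sharp$. The corresponding $E\colon I\cB\to\cD$ is the required extension.

{\em Relative cylinder.} Let $\cA\to\cB$ be a semifree extension by $R$ and $S$, and take the generating morphisms of $\cB$ to be those of $\cA$ followed by $S$. Then $I\cB$ is the semifree extension of $\cB\cup_\cA I\cA\cup_\cA\cB$ by the paths $\bt_B$ for $B\in R$ and the generators $t_f$ for $f\in S$.

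{\em Interchange.} Write $j_1,j_2\colon I\cA\to II\cA$ for the two ends of the cylinder on $I\cA$. Apply (I4) to $\cA\amalg\cA\to I\cA$. Since $I(\cA\amalg\cA)=I\cA\amalg I\cA$, we get a semifree extension $\iota\colon\partial\to II\cA$, where $\partial$ consists of four copies of $I\cA$ glued as the sides of a square. That is, a dg functor on $\partial$ is a quadruple $(U_1,U_2,V_1,V_2)$ of dg functors on $I\cA$ with $U_si_r=V_ri_s$ for all $r,s$. Naturality gives $j_si_r=I(i_r)i_s$ for all $r,s$, so both
\[
\iota=(j_1,j_2,I(i_1),I(i_2))\qquad\text{and}\qquad\tau:=(I(i_1),I(i_2),j_1,j_2)
\]
are such quadruples. Let $q:=p_\cA\,p_{I\cA}\colon II\cA\to\cA$, which is a trivial fibration by the proof of Theorem \ref{thm:A}. We have $qj_r=p_\cA=q\,I(i_r)$, so $q\tau=q\iota$. Lemma \ref{lem:lift} gives $T\colon II\cA\to II\cA$ with $T\iota=\tau$, which is (I5).
\end{proof}

It remains to identify the homotopy equivalences. This is the Whitehead theorem of \cite{KL2}.

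\begin{thm}\label{thm:whitehead}
A dg functor $F\colon\cA\to\cB$ in $\sCat$ is a homotopy equivalence exactly when it is a quasi-equivalence.
\end{thm}

\begin{proof}
By Proposition \ref{prp:universal} and Lemma \ref{lem:natural}, homotopic dg functors induce isomorphic functors on $H^*$. So a homotopy equivalence is a quasi-equivalence.

Conversely, let $F$ be a quasi-equivalence. Let $\rho\colon N_F\to\cA$ be the projection and $\sigma:=(1_\cA,cF)\colon\cA\to N_F$, so that $\rho\sigma=1$ and $\pi\sigma=F$. Since $\cB$ is semifree, Lemmas \ref{lem:mapping-path} and \ref{lem:lift} give a section $s$ of $\pi$. Put $G:=\rho s$. The second component of $s$ is a dg functor $\Psi\colon\cB\to P(\cB)$ with $e_1\Psi=FG$ and $e_2\Psi=1$, so $FG\approx1$. Next, $\pi sF=F=\pi\sigma$, so the square
\[
\begin{tikzcd}[column sep=1.6cm]
\cA\amalg\cA\ar[r,"{(sF,\,\sigma)}"]\ar[d,"i_1\amalg i_2"'] & N_F\ar[d,"\pi"]\\
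\Cyl(\cA)\ar[r,"Fp"']\ar[ru,dashed,"L"] & \cB
\end{tikzcd}
\]
commutes and has a lift $L$. Then $\rho L$ is a homotopy from $GF$ to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Combine Theorem \ref{thm:C}(1) with Theorems \ref{thm:baues} and \ref{thm:whitehead}. When all objects are cofibrant, the axioms of a cofibration category include those of a category of cofibrant objects, which are dual to the axioms of \cite{brown}.
\end{proof}

\begin{rmk}\label{rmk:finite}
If $\cC$ has $m$ objects and $n$ generating morphisms, then $\Cyl(\cC)$ has $2m$ objects and $5m+3n$ generating morphisms. Thus $\Cyl$ preserves the dg categories of {\em strictly finite type}, those with $m$ and $n$ finite. So do $Z$ and the pushouts in (I2). The dg categories $P(\cD)$ and $N_F$ are only auxiliary, and need not be finite or semifree. Hence the proof of Theorem \ref{thm:C} applies unchanged to the full subcategory of dg categories of strictly finite type.
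\end{rmk}

\begin{rmk}\label{rmk:algebras}
For dg algebras, read $\amalg$ as the free product and $\emptyset$ as $k$. Replace $P(\cD)$ by the endomorphism algebra of the constant path $(1,1,0,0,0)$, and take $\bt$ to be this path, so that only the generators $t_f$ are adjoined. Deleting the steps that concern objects from the proofs above gives Theorems \ref{thm:A}--\ref{thm:C} for semifree dg algebras, with their usual model structure. Only the last row of the table in Theorem \ref{thm:contraction} is then needed.
\end{rmk}

\begin{thebibliography}{Tab05b}

\bibitem[Bau89]{baues}
H.~J. Baues, \emph{Algebraic homotopy}, Cambridge Studies in Advanced Mathematics 15, Cambridge University Press, 1989.

\bibitem[BL77]{BL}
H.~J. Baues and J.-M. Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. \textbf{225} (1977), 219--242.

\bibitem[Bro73]{brown}
K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

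\bibitem[CL23]{CL}
J.~Chuang and A.~Lazarev, \emph{One-sided localization in dg categories}, arXiv:2307.06043.

\bibitem[Dri04]{drinfeld}
V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem[Hov99]{hovey}
M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

\bibitem[KL21]{KL1}
D.~Karabas and S.~Lee, \emph{Homotopy colimits of dg categories and Fukaya categories}, arXiv:2109.03411.

\bibitem[KL24]{KL2}
D.~Karabas and S.~Lee, \emph{A computational approach to the homotopy theory of dg categories}, arXiv:2405.03258.

\bibitem[KP97]{KP}
K.~H. Kamps and T.~Porter, \emph{Abstract homotopy and simple homotopy theory}, World Scientific, 1997.

\bibitem[Lur09]{lurie}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Tab05a]{tab-model}
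G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 15--19.

\bibitem[Tab05b]{tab-morita}
G.~Tabuada, \emph{Invariants additifs de dg-cat\'egories}, Int. Math. Res. Not. (2005), no.~53, 3309--3339.

\bibitem[Tab10]{tab-path}
G.~Tabuada, \emph{Homotopy theory of dg categories via localizing pairs and Drinfeld's dg quotient}, Homology Homotopy Appl. \textbf{12} (2010), 187--219.

\bibitem[Wil13]{williamson}
R.~Williamson, \emph{Cylindrical model structures}, arXiv:1304.0867.

\bibitem[Yek26]{yekutieli}
A.~Yekutieli, \emph{The simplicial cylinder DG ring}, arXiv:2602.11943.

\bibitem[Yeu16]{yeung}
W.-K. Yeung, \emph{Relative Calabi--Yau completions}, arXiv:1612.06352.

\end{thebibliography}

\end{document}
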